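# A short proof of integrability for the Drinfeld–Sokolov hierarchies of classical affine W-superalgebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Suh proved that the classical affine W-superalgebra $\mathcal W(\mathfrak g,f,k)$ carries an integrable hierarchy whenever $\Lambda=f+zs$ is semisimple. We give a short, self-contained proof with the same hypotheses and the same Hamiltonian functionals. We apply the dressing automorphism not only to the Lax operator but also to derivations of its coefficient algebra. One resulting lemma shows that the Hamiltonians have densities in $\mathcal W$, are linearly independent, and commute. The proof needs no gauge fixing and no structure theorem for $\mathcal W$.

## 1. Known results and what is new

Drinfeld and Sokolov [DS] constructed integrable hierarchies for principal nilpotent elements of simple Lie algebras. The construction was generalized in [GHM, BGHM]. De Sole, Kac and Valeri [DKV] established it in the language of Poisson vertex algebras for semisimple $f+zs$. Further results for Lie algebras are in [DJKV, N], and an analogue with odd Lax operators is in [CS].

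For Lie superalgebras the theorem is due to Suh [S, Theorem 5.14; we use the arXiv numbering]. I know of no other proof in that generality. Her proof follows the plan of [DS, DKV]. Besides the dressing that defines the Hamiltonians and Magri's argument [M], it has four parts:

1. It identifies $\mathcal W$ with an algebra of gauge invariants and constructs generators by gauge fixing, in order to place the Hamiltonians in $\mathcal W$ [S, §3, Lemma 5.9].
2. It develops a super variational calculus and matches the Lax-operator brackets with the $\lambda$-brackets [S, §4].
3. It computes the gradients of the Hamiltonians by differentiating an exponential series. These are projections of a resolvent, and the discarded part must be shown not to contribute [S, 5.10–5.13].
4. It compares polynomial degrees of the flows to obtain linear independence.

**What is new** is the following shorter route.

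- Part 1 is eliminated. Each constraint defining $\mathcal W$ gives an eigenvector of $\operatorname{ad}L$, and every such eigenvector commutes with the resolvent $R$. Hence $(s|R)$ has coefficients in $\mathcal W$ directly from the definition.
- Part 2 is reduced to one application of the chain rule.
- Part 3 is replaced by a one-line conjugation identity, with no projection.
- Part 4 is replaced by an explicit formula. Two translations $\partial_e,\partial_s$ satisfy $\partial_e\partial_s^n\int H_n=\nu(\nu+1)\cdots(\nu+n-1)\int1$ with $\nu>0$.

Several ingredients have precedents. For principal nilpotents in the non-super case, the gauge covariance of resolvents is used in [BDY, DVY]. The densities $(s|R)$, their relation to the Hamiltonians, and the grading identity of Step 2 below appear in that setting in [DVY]. The recursion of Step 3 is a form of the string equation, which for KdV goes back to Gelfand and Dickey [GD]. Here these identities are proved first, for Lie superalgebras and non-principal $f$, and integrability is deduced from them.

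The appendix, which the main proof does not use, gives short proofs of Suh's two structural results [S, Theorem 3.11, Proposition 3.14].

## 2. Setting and statement

We work over $\mathbb C$. The parity of $a$ is $|a|$, and derivations and commutators are understood in the super sense.

### The W-superalgebra

Let $\mathfrak g$ be a finite-dimensional Lie superalgebra with a nondegenerate even supersymmetric invariant form $(\cdot|\cdot)$. We do not need $\mathfrak g$ to be simple. Let $(e,2x,f)$ be an even $\mathfrak{sl}_2$-triple with $(e|f)=1$. Let $\mathfrak g=\bigoplus_{j\in\frac12\mathbb Z}\mathfrak g(j)$ be the $\operatorname{ad}x$-grading, and let $d\ge1$ be its top degree. Put
$$\mathfrak n=\bigoplus_{j>0}\mathfrak g(j),\qquad \mathfrak m=\bigoplus_{j\ge1}\mathfrak g(j),\qquad \mathfrak p=\bigoplus_{j<1}\mathfrak g(j),\qquad \mathfrak m^\perp=\bigoplus_{j>-1}\mathfrak g(j).$$
Fix any $k\in\mathbb C$ and an even $s\in\mathfrak g(d)$. Then $[s,\mathfrak n]=0$.

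The differential superalgebra $\mathcal P=S(\mathbb C[\partial]\otimes\mathfrak g)$ has two compatible Poisson $\lambda$-brackets, given on $a,b\in\mathfrak g$ by
$$\{a_\lambda b\}_1=[a,b]+k\lambda(a|b),\qquad \{a_\lambda b\}_2=(s|[a,b]).$$
Recall from the axioms that $\{u_\lambda\,\cdot\,\}$ is a derivation and that
$$\{u_\lambda\partial v\}=(\lambda+\partial)\{u_\lambda v\},\qquad \{u_\lambda v\}=-(-1)^{|u||v|}\{v_{-\lambda-\partial}u\}.$$

Let $\mathcal I$ be the differential ideal generated by the elements $m+(f|m)$, $m\in\mathfrak m$. The quotient $\mathcal V=\mathcal P/\mathcal I$ is the algebra of differential polynomials on $\mathfrak p$. We write $\bar b\in\mathcal V$ for the image of $b\in\mathfrak g$. For $a\in\mathfrak n$, the map $\{a_\lambda\,\cdot\,\}_1$ preserves $\mathcal I$, and $\{a_\lambda\,\cdot\,\}_2=0$. By definition,
$$\mathcal W=\mathcal W(\mathfrak g,f,k)=\{u\in\mathcal V:\ \{a_\lambda u\}_1=0\text{ for all }a\in\mathfrak n\}.$$

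If $\tilde u\in\mathcal P$ lifts $u\in\mathcal W$, skew-symmetry shows that both maps $\{\tilde u_\lambda\,\cdot\,\}_i$ preserve $\mathcal I$, so they act on $\mathcal V$. Their restrictions to $\mathcal W$ are the two $\lambda$-brackets of $\mathcal W$. They take values in $\mathcal W[\lambda]$ by the Jacobi identity for the pencil $\{\cdot_\lambda\cdot\}_1+t\{\cdot_\lambda\cdot\}_2$.

Let $\int:\mathcal V\to\mathcal V/\partial\mathcal V$ be the quotient map. We have $\int1\ne0$, since total derivatives have no constant term. If $\partial v\in\mathcal W$, then $(\lambda+\partial)\{a_\lambda v\}_1=0$ for all $a\in\mathfrak n$, and looking at the top power of $\lambda$ gives $v\in\mathcal W$. So we may regard $\mathcal W/\partial\mathcal W$ as a subspace of $\mathcal V/\partial\mathcal V$. It carries the Lie brackets
$$\textstyle[\int u,\int v]_i=\int\{u_\lambda v\}_i\big|_{\lambda=0},\qquad i=1,2.$$

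### The Lax operator

Let $\mathfrak A=\mathfrak g\otimes\mathcal V((z^{-1}))$, with
$$[a\otimes u,b\otimes v]=(-1)^{|u||b|}[a,b]\otimes uv,\qquad (a\otimes u\,|\,b\otimes v)=(-1)^{|u||b|}(a|b)\,uv.$$
This form is supersymmetric and invariant, with values in $\mathcal V((z^{-1}))$. We write $a$ for $a\otimes1$ and apply $\int$ coefficientwise.

Give $\mathfrak g(j)\otimes\mathcal Vz^n$ the degree $j-n(d+1)$. Then $\mathfrak A$ consists of the series $\sum_jX_j$ whose degrees are bounded below. We write $\mathfrak A_{>c}$ for the series with all degrees greater than $c$. Put $\nu=1/(d+1)$. Elements of degrees $i$ and $j$ pair to an element of $\mathcal Vz^{-\nu(i+j)}$, or to $0$ if this exponent is not an integer.

A derivation $D\in\operatorname{Der}\mathcal V$ acts on $\mathfrak A$ by $D(a\otimes v)=(-1)^{|D||a|}a\otimes Dv$. It obeys the Leibniz rule for both the bracket and the form, and so does $\partial_z$. We compute in the Lie superalgebra
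$$\mathfrak E=(\operatorname{Der}\mathcal V\oplus\mathbb C\partial_z)\ltimes\mathfrak A,\qquad [D,X]=DX.$$
Invariance and integration by parts give
$$\textstyle\int([X,M]\,|\,Y)=\int(X\,|\,[M,Y])\qquad(X,Y\in\mathfrak A,\ M\in\mathbb C\partial+\mathfrak A).\tag{1}$$

Let $J\in\mathfrak g\otimes\mathcal V$ be the even element defined by $(J|b)=\bar b$ for all $b\in\mathfrak g$. Then $J=q-f$ with $q\in\mathfrak m^\perp\otimes\mathcal V$, and
$$(DJ\,|\,b)=D\bar b\qquad(D\in\operatorname{Der}\mathcal V,\ b\in\mathfrak g).\tag{2}$$
Put $\Lambda=f+zs$, which is homogeneous of degree $-1$, and
$$L=k\partial+J-zs=k\partial+q-\Lambda.$$
For bases $q_i$ of $\mathfrak m^\perp$ and $q^i$ of $\mathfrak p$ with $(q_i|q^j)=\delta_{ij}$, we have $q=\sum_i(-1)^{|q_i|}q_i\otimes\overline{q^i}$. Thus $L$ is the sign-twisted universal Lax operator of [S].

### The Hamiltonians

As in [S], we assume that $\Lambda$ is semisimple. We use this only in the form
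$$\mathfrak g((z^{-1}))=\ker\operatorname{ad}\Lambda\oplus\operatorname{im}\operatorname{ad}\Lambda.\tag{H}$$
Extending scalars gives $\mathfrak A=\mathfrak K\oplus\mathfrak M$, where $\mathfrak K$ and $\mathfrak M$ are the kernel and image of $\operatorname{ad}\Lambda$ on $\mathfrak A$. Both are graded by degree and parity, they are mutually orthogonal, and $\operatorname{ad}\Lambda$ is bijective on $\mathfrak M$.

For even $S\in\mathfrak A_{>0}$, the series $e^{\operatorname{ad}S}$ converges degree by degree to an automorphism of $\mathfrak E$. It is the identity modulo $\mathfrak A$ and preserves the form on $\mathfrak A$. A **dressing** is a finite product $\Phi$ of such automorphisms for which
$$L_0:=\Phi L=k\partial+h-\Lambda\quad\text{with }h\in\mathfrak K.\tag{3}$$

There is a unique dressing of the form $e^{\operatorname{ad}S}$ with $S\in\mathfrak M$, by the usual recursion [DS]. Indeed, for $j>-1$ the degree $j$ part of (3) reads
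$$h_j+[S_{j+1},\Lambda]=\text{an even expression in }q\text{ and the }S_i\text{ with }i<j+1,$$
and this determines $h_j\in\mathfrak K$ and $S_{j+1}\in\mathfrak M$.

Fix this dressing, or any other, and define the **resolvent** $R=\Phi^{-1}\Lambda$. Since $[L_0,\Lambda]=0$, we have $[L,R]=0$. Both $h$ and $R-\Lambda$ are even elements of $\mathfrak A_{>-1}$. Counting degrees therefore gives
$$H:=(h|\Lambda)=\sum_{n\ge0}H_nz^{-n},\qquad \rho:=(s|R)=\sum_{n\ge0}\rho_nz^{-n},\qquad (e|R)=1+O(z^{-1}).\tag{4}$$
For the dressing with $S\in\mathfrak M$, the $H_n$ are exactly Suh's Hamiltonians.

> **Theorem.** Assume (H), and put $G_n=\rho_{n+1}/(n+\nu)$ for $n\ge0$.
>
> 1. Each $G_n$ is an even element of $\mathcal W$, and $\int G_n=\int H_n$. In particular $\int H_n\in\mathcal W/\partial\mathcal W$.
> 2. The functionals $\int H_0,\int H_1,\dots$ are linearly independent.
> 3. For all $u\in\mathcal W$ and $m,n\ge0$,
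> $$\textstyle[\int u,\int H_0]_2=0,\qquad[\int u,\int H_n]_1=[\int u,\int H_{n+1}]_2,\tag{5}$$
> and $[\int H_m,\int H_n]_1=[\int H_m,\int H_n]_2=0$.
>
> Consequently the equation on $\mathcal W$ with Hamiltonian functional $\int H_m$,
> $$\frac{du}{dt}=\{G_m{}_\lambda u\}_1\big|_{\lambda=0},$$
> is integrable: it has the linearly independent commuting integrals of motion $\int H_n$, $n\ge0$.

## 3. The lemma

**Lemma.**

(a) *If $D\in\operatorname{Der}\mathcal V\oplus\mathbb C\partial_z$ commutes with $\partial$, then*
$$\textstyle\int([D,L]\,|\,R)=\int([D,L_0]\,|\,\Lambda).$$
*For $D\in\operatorname{Der}\mathcal V$ this reads*
$$\textstyle\int DH=\int(DJ\,|\,R).\tag{6}$$

(b) *If $T\in\operatorname{Der}\mathcal V\ltimes\mathfrak A$ satisfies $[T,L]=cT$ for some $c\in\mathbb C$, then $[T,R]=0$.*

*Proof.* (a) Write $\Phi D=D+\xi$ with $\xi\in\mathfrak A$. Since $[D,L]\in\mathfrak A$ and $\Phi$ preserves the form,
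$$([D,L]\,|\,R)=([D,L_0]\,|\,\Lambda)+([\xi,L_0]\,|\,\Lambda).$$
By (1), the last term has integral $\int(\xi\,|\,[L_0,\Lambda])=0$.

(b) We have $\operatorname{Der}\mathcal V\ltimes\mathfrak A=\mathfrak Z\oplus\mathfrak M$, where $\mathfrak Z=\operatorname{Der}\mathcal V\oplus\mathfrak K$ is the centralizer of $\Lambda$. Both summands are stable under $\operatorname{ad}L_0$, because $L_0$ commutes with $\Lambda$. Hence the $\mathfrak M$-component $\xi$ of $\Phi T$ satisfies
$$[\xi,\,k\partial+h-\Lambda]=c\,\xi.$$
Suppose $\xi\neq0$, and let $\xi_j$ be its lowest nonzero component. As $h\in\mathfrak A_{>-1}$, the degree $j-1$ part of this equation is $[\xi_j,\Lambda]=0$. This contradicts $\mathfrak K\cap\mathfrak M=0$. So $\Phi T\in\mathfrak Z$, which means $[T,R]=0$. ∎

## 4. Proof of the theorem

We apply the lemma to four kinds of derivation.

### Step 1. The constraints: $\rho_n\in\mathcal W$

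Fix $a\in\mathfrak n$ of definite parity and a *number* $\lambda\in\mathbb C$. Then $D=\{a_\lambda\,\cdot\,\}_1$ is a derivation of $\mathcal V$ with $[D,\partial]=\lambda D$. For $b\in\mathfrak g$,
$$D\bar b=(J\,|\,[a,b])+k\lambda(a|b)=([J,a]+k\lambda a\,|\,b),$$
so $DJ=[J,a]+k\lambda a$ by (2). Since $[a,s]=0$,
$$[D+a,\,L]=k\lambda D+DJ+[a,J]=k\lambda\,(D+a).\tag{7}$$
Part (b) of the lemma gives $DR=-[a,R]$. Therefore
$$D\rho=-(s\,|\,[a,R])=-([s,a]\,|\,R)=0.$$
This holds for every $a$ and every $\lambda$, so all $\rho_n$ lie in $\mathcal W$. They are even because $s$ and $R$ are.

### Step 2. The spectral derivative: $\int G_n=\int H_n$

We have $[\partial_z,L]=-s$, $[\partial_z,L_0]=\partial_zh-s$ and $(s|\Lambda)=(s|f)$. So part (a) of the lemma gives
$$\textstyle\int\rho=\int\big((s|f)-(\partial_zh\,|\,\Lambda)\big)=\int\big((s|f)-\partial_zH+(h|s)\big).$$
Now $\Lambda+[x,\Lambda]=(d+1)zs$, and $h\in\mathfrak K$ is orthogonal to $[x,\Lambda]\in\mathfrak M$. Hence $(h|s)=\nu z^{-1}H$. Comparing coefficients,
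$$\textstyle\int\rho_0=\int(s|f),\qquad\int\rho_{n+1}=(n+\nu)\int H_n\quad(n\ge0).\tag{8}$$
Together with Step 1, this proves assertion 1.

### Step 3. Translations: linear independence

For $b\in\{e,s\}$, let $\partial_b$ be the even derivation of $\mathcal V$ that commutes with $\partial$ and sends $\bar a$ to $(b|a)$ for all $a\in\mathfrak g$. It is well defined because $(b|\mathfrak m)=0$, and it acts on $\mathcal V/\partial\mathcal V$.

By (2), $\partial_bJ=b$, so (6) gives $\partial_b\int H=\int(b|R)$. By (8) and (4),
$$\textstyle\partial_s\int H_{n+1}=(n+\nu)\int H_n,\qquad\partial_s\int H_0=(s|f)\int1,\qquad\partial_e\int H_0=\int1.$$
Both derivations kill constants. Hence $\partial_e\partial_s^N\int H_n=0$ for $n<N$, while
$$\textstyle\partial_e\partial_s^N\int H_N=\nu(\nu+1)\cdots(\nu+N-1)\int1\ne0.$$
Applying $\partial_e\partial_s^N$ to a relation $\sum_{n\le N}c_n\int H_n=0$ therefore gives $c_N=0$. This proves assertion 2.

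### Step 4. Hamiltonian derivations: involution

Let $u\in\mathcal W$ have definite parity, and choose a lift $\tilde u\in\mathcal P$ of the same parity. The maps $D_i=\{\tilde u_\lambda\,\cdot\,\}_i|_{\lambda=0}$ are derivations of $\mathcal V$ commuting with $\partial$. We first check the familiar formulas
$$D_1J=[k\partial+J,\,Y],\qquad D_2J=[s,Y].\tag{9}$$
Here $Y=\sum_\alpha a_\alpha\otimes y_\alpha$, where $a_\alpha$ is a homogeneous basis of $\mathfrak g$ and $y_\alpha\in\mathcal V$ is the image of $\sum_n(-\partial)^n\,\partial\tilde u/\partial a_\alpha^{(n)}$. We write $a^{(n)}=\partial^na$ and use left partial derivatives.

For homogeneous $b\in\mathfrak g$, the chain rule gives
$$\{b_\mu\tilde u\}_i=\sum_{\alpha,n}\big((\mu+\partial)^n\{b_\mu a_\alpha\}_i\big)\,\frac{\partial\tilde u}{\partial a_\alpha^{(n)}}.$$
By skew-symmetry, $D_i\bar b$ is obtained by replacing $\mu$ with $-\partial$, acting on the whole product, and multiplying by $-(-1)^{|u||b|}$. This replacement turns $(\mu+\partial)^n$ into $(-\partial)^n$ acting on the second factor only. Since $|Y|=|u|$, we get
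$$\begin{aligned}
D_1\bar b&=-(-1)^{|u||b|}\big((J\,|\,[b,Y])-k(b\,|\,\partial Y)\big)=([J,Y]+k\partial Y\,|\,b),\\
D_2\bar b&=-(-1)^{|u||b|}(s\,|\,[b,Y])=([s,Y]\,|\,b).
\end{aligned}$$
By (2), this proves (9).

Thus $D_1J-zD_2J=[L,Y]$. By (6) and (1),
$$\textstyle\int D_1H-z\int D_2H=\int([L,Y]\,|\,R)=-\int(Y\,|\,[L,R])=0.$$
The coefficients of this identity are the relations (5).

Finally we use Magri's argument [M]. Put $c_{m,n}=[\int H_m,\int H_n]_2$. The $H_n$ are even, so (5) and skew-symmetry give
$$\textstyle c_{m,n+1}=[\int H_m,\int H_n]_1=-[\int H_n,\int H_m]_1=-c_{n,m+1}=c_{m+1,n}.$$
Hence $c_{m,n}=c_{m+n,0}=0$, and $[\int H_m,\int H_n]_1=c_{m,n+1}=0$ as well. This proves assertion 3 and the theorem. ∎

**Remark on densities.** Lemma 5.9 of [S] states that $H_n$ itself lies in $\mathcal W$. For the dressing with $S\in\mathfrak M$, this holds in general only modulo $\partial\mathcal V$. For example, take $\mathfrak g=\mathfrak{sl}_2$ and $s=e$. Then $S_1=\frac12(e-z^{-1}f)\otimes\bar x$ and $H_0=\bar f-\bar x^2$, so $\{e_\lambda H_0\}_1=k\lambda$. Our density is $G_0=\bar f-\bar x^2-k\partial\bar x\in\mathcal W$.

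This does not affect Suh's theorem, since the equations and their integrals depend only on the functionals. Our proof holds for every dressing, so it also covers the choice made in the examples of [S], where $L$ is gauge-fixed before it is dressed.

## Appendix. Gauge invariants and free generators

Hypothesis (H) is not needed here. Let $\mathcal F=(\mathfrak m^\perp\otimes\mathcal V)_{\bar0}$. For $Q\in\mathcal F$, let $v\mapsto v(Q)$ be the differential algebra endomorphism of $\mathcal V$ with $\bar b\mapsto(Q-f\,|\,b)$. In particular $v(q)=v$. For even $X\in\mathfrak n\otimes\mathcal V$, define $Q^X\in\mathcal F$ by
$$e^{\operatorname{ad}X}(k\partial+Q-f)=k\partial+Q^X-f.$$
Call $v$ *gauge invariant* if $v(Q^X)=v(Q)$ for all $Q$ and $X$. The evaluation in [S] differs from ours by applying the parity automorphism of $\mathfrak g$ to $Q$. That automorphism preserves gauge equivalence, so the invariants are the same.

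**Proposition A** ([S, Theorem 3.11]). *The gauge invariant elements of $\mathcal V$ are exactly the elements of $\mathcal W$.*

*Proof.* Write $\{a_\lambda v\}_1=\sum_j\lambda^j\,a_{[j]}v$. Write $X=\sum_ir_ia_i$ with $a_i\in\mathfrak n$, $r_i\in\mathcal V$ and $|r_i|=|a_i|$, where $ra=(-1)^{|r||a|}a\otimes r$. The element $Q_t=Q^{tX}$ is polynomial in $t$, and
$$\frac d{dt}\,v(Q_t)=-\sum_{i,j}(\partial^jr_i)\,(a_{i[j]}v)(Q_t).\tag{10}$$
Indeed, as functions of $v$, both sides commute with $\partial$ and are even derivations along the homomorphism $v\mapsto v(Q_t)$. For $v=\bar b$, both equal $([X,k\partial+Q_t-f]\,|\,b)$.

If $v\in\mathcal W$, the right side of (10) vanishes, so $v$ is gauge invariant.

Conversely, let $v$ be gauge invariant and let $a\in\mathfrak n$ be nonzero and homogeneous. Taking $Q=q$, $t=0$ and $X=ra$ gives $\sum_j(\partial^jr)\,a_{[j]}v=0$ for every $r$ of parity $|a|$. The algebra $\mathcal V$ has a free generator of that parity, since $\mathfrak p$ contains a subspace dual to $\mathfrak n$. Let $r$ be a derivative of this generator of order higher than any occurring in the $a_{[j]}v$. It follows that all $a_{[j]}v=0$. ∎

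Let $C$ be a complement to $[f,\mathfrak n]$ in $\mathfrak m^\perp$, graded by degree and parity. Since $\operatorname{ad}f$ is injective on $\mathfrak n$, the recursion after (3) applies with $(f,\mathfrak n,C)$ in place of $(\Lambda,\mathfrak M,\mathfrak K)$. It shows that each $Q\in\mathcal F$ admits a unique $X$ with $Q^X\in C\otimes\mathcal V$. Let $w=q^X$ be this normal form of $q$.

**Proposition B** ([S, Proposition 3.14]). *The coordinates of $w$ in a homogeneous basis of $C$ freely generate $\mathcal W$ as a differential superalgebra.*

*Proof.* Take $D+a$ as in Step 1, and write $e^{\operatorname{ad}X}(D+a)=D+\xi$ with $\xi\in\mathfrak n\otimes\mathcal V$. Conjugating (7) at $z=0$ gives
$$Dw+[\xi,\,k\partial+w-f]=k\lambda\,\xi.$$
A lowest nonzero component $\xi_j$ would satisfy $[\xi_j,f]=Dw_{j-1}\in C\otimes\mathcal V$, which is impossible. So $\xi=0$ and $Dw=0$, and the coordinates of $w$ lie in $\mathcal W$.

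They generate $\mathcal W$, because Proposition A gives $v=v(q)=v(w)$ for every $v\in\mathcal W$.

For freeness, let $Q$ be the $C$-component of $q$. Substituting $Q$ into the coefficients of $q^X=w$ gives $Q^{X(Q)}=w(Q)\in C\otimes\mathcal V$. By uniqueness, $w(Q)=Q$. The coordinates of $Q$ are part of a set of free generators of $\mathcal V$, so the coordinates of $w$ satisfy no differential relation. ∎
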